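\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hfill\rule{2mm}{2mm}\medbreak}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\bb}{\mathfrak b}
\newcommand{\lag}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}

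\begin{document}
\title{Which Symplectic Symmetric Spaces\\ Admit a WKB-Quantization?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit oscillatory integral formula for an invariant quantization
of every solvable symplectic symmetric space with a global midpoint map. The
formula makes $L^2(M)$ an algebra isomorphic to the Hilbert--Schmidt operators,
and Dirac's condition holds in $C^*$-norm. Conversely, a symplectic symmetric
space with a real-analytic, formally associative WKB kernel is solvable and has
a global midpoint map, and the phase of the kernel is Weinstein's area.
\end{abstract}

\section*{Introduction}

Weyl's product on $\R^{2n}$ is an oscillatory integral whose phase is the
symplectic area of a triangle. The {\sl WKB-quantization} program of Karasev,
Weinstein and Zakrzewski asks for associative products of the same shape,
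\begin{equation}
u\star_\hbar v(x)=\frac1{\hbar^{2n}}\int_{M\times M}a_\hbar(x,y,z)\,
e^{\frac i\hbar S(x,y,z)}\,u(y)v(z)\,dy\,dz,\tag{$*$}
\end{equation}
on curved phase spaces. On a symplectic symmetric space $M$ one wants the
kernel to be invariant under the symmetries. Weinstein \cite{W} identified the
expected phase. It is the area $S_W(x,y,z)$ of the {\sl double triangle}, the
geodesic triangle whose edges have midpoints $x,y,z$.

The first curved examples are due to Bieliavsky \cite[Theorem 6.13]{Bi1}. His
theorem covers the {\sl elementary} solvable spaces with a global midpoint
map. For these, the transvection algebra is a split extension of two Abelian
algebras. The extension to all solvable spaces with a global midpoint map is
Problem 2 of \cite[Section 8]{Bi1}. Further families have been quantized
since: Ricci-type spaces \cite{Bi2}, spaces obtained by symplectic induction
\cite{V1}, and a class of spaces fibred with flat fibres over an exponential
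Lie group \cite[Chapter 5]{BG}. Each of these constructions rests on additional
structure of $M$. The hyperbolic plane has invariant non-formal products, but
the phases of the kernels found in \cite{BDS} depend on $\hbar$. A recent
account is \cite{Bi3}.

We solve the problem in general. For $y=\Exp_xX$, let $c(x,y)$ be the
determinant of $\cosh(\ad X)$ on $T_xM$. On {\sl every} solvable symplectic
symmetric space with a global midpoint map, the kernel
$$
(\pi\hbar)^{-2n}\sqrt{c(x,y)\,c(y,z)\,c(z,x)}\;e^{\frac i\hbar S_W(x,y,z)}
$$
defines a WKB-quantization which is invariant under all automorphisms
(Theorem \ref{MAIN}). So does the kernel with amplitude $c(y,z)$, which is the
amplitude of \cite{Bi1}. We then show that, for real-analytic kernels, neither
hypothesis can be dropped and no other phase can occur (Theorem \ref{CONV}).

Several tools come from earlier work. The operator calculus by weighted
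symmetries and the cyclic form of the amplitude are those of Bieliavsky and
Gayral \cite{BG}; on traces and fixed points in this setting see also
\cite{J}. The characterization of spaces with midpoints and the existence of
double triangles are due to Voglaire \cite{V2}. For nilpotent groups the
calculus is a close relative of Pedersen's \cite{Pe}. Our contribution to the
existence problem is a proof that the calculus is unitary with no structural
assumption. It follows the usual derivation of Kirillov's character formula,
and replaces the twisting map of \cite{Bi1} by a restriction of the moment map.

The sections are arranged as follows.
\begin{enumerate}
\item[]{\bf \ref{S1} Symplectic symmetric spaces with midpoints}\\
We fix the definitions and prove that the restricted moment map is a
diffeomorphism.
\item[]{\bf \ref{S2} The phase function}\\
We express $S_W$ in group terms and compute its differential.
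\item[]{\bf \ref{S3} Quantizing the symmetries}\\
We construct a unitary map from $L^2(M)$ onto the Hilbert--Schmidt operators.
\item[]{\bf \ref{S4} WKB-Quantization}\\
A fixed point computation gives the product formula.
\item[]{\bf \ref{S5} Topological algebras}\\
We establish the classical limit in $L^2$-norm and in $C^*$-norm.
\item[]{\bf \ref{S6} Necessity of the hypotheses}\\
We prove the converse.
\item[]{\bf \ref{S7} Remarks for further developments}
\end{enumerate}

\section{Symplectic symmetric spaces with midpoints}\label{S1}

Let $(M,\omega,s)$ be a connected symplectic symmetric space of dimension
$2n$, with its canonical analytic structure and its Liouville measure $dx$.
We write $\Aut(M)$ for the group of symplectomorphisms which intertwine the
symmetries, and $\D(M)=C_c^\infty(M)$.

\begin{dfn}\label{WKB}
Let $S$ be a smooth real function on $M^3$, and let $a_\hbar$ be a positive
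function on $M^3$, jointly smooth in the point and in $\hbar\ge0$. Assume that
both are invariant under the symmetries, and that $S(x,\cdot,\cdot)$ has a
nondegenerate critical point at $(x,x)$, with critical value $0$. Stationary
phase at this point expands $(*)$ into a {\bf formal product}
$\sum_k\hbar^kC_k(u,v)$ with bidifferential operators $C_k$. We call
$\hbar^{-2n}a_\hbar e^{iS/\hbar}$ a {\bf WKB kernel} if
$$
C_0(u,v)=uv,\qquad C_1(u,v)-C_1(v,u)=i\{u,v\}.
$$
The kernel is {\bf analytic} if $S$ and $a_0$ are real-analytic. It is
{\bf formally associative} if the formal product is associative and has complex
conjugation as an involution.

A {\bf WKB-quantization} is a WKB kernel together with a Poisson algebra
$\E_0$ and associative $*$-algebras $(\E_\hbar,\star_\hbar)$, $\hbar>0$, such
that $\D(M)\subset\E_0\subset\E_\hbar\subset C^\infty(M)$, the involution is
complex conjugation, and $(*)$ holds on $\D(M)$.
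\end{dfn}
The last notion is that of \cite[Definition 1.5]{Bi1}, up to the normalization
of $\hbar$ and of the bracket.

Fix $o\in M$ and put $\p=T_oM$. Extended by zero, $\omega_o$ is a $2$-cocycle
on the transvection algebra. Let $\g=\kk\oplus\p$ be the corresponding central
extension, $\sigma$ its involution and $\xi\in\g^*$ the central coordinate.
Then $\kk$ is spanned by $[\p,\p]$ and the central line, and
$$
\xi(\p)=0,\qquad\xi([\kk,\g])=0,\qquad\xi([X,Y])=\omega_o(X,Y)\quad(X,Y\in\p).
$$
Let $G$ be the simply connected group of $\g$, and $K$ the connected subgroup
with Lie algebra $\kk$. The universal cover of $M$ is $G/K$.

Suppose that $M=G/K$. The moment map is $\mu(go)=\Ad_g^*\xi$. With
$\lambda_X=\langle\mu,X\rangle$ and $X_M(x)=\frac d{dt}|_0e^{tX}x$, our signs are
fixed by $X_Mu=\{u,\lambda_X\}$ and $\{\lambda_X,\lambda_Y\}=\lambda_{[X,Y]}$.
For $x=go$ put $\kk_x=\Ad_g\kk$ and $\p_x=\Ad_g\p=T_xM$. The {\bf restricted
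moment map} at $x$ is
$$
J_x:M\to\p_x^*=T_x^*M,\qquad J_x(p)=\mu(p)|_{\p_x}.
$$
It vanishes at $x$ and is odd under $s_x$. For $J=J_o$ and $X,Y,Z\in\p$,
\begin{equation}\label{J}
J(e^Xo)=-\xi\circ\sinh(\ad X),\qquad
\tfrac d{dt}\big|_0J(e^Xe^{tZ}o)(Y)=\omega_o(\cosh(\ad X)Y,Z).
\end{equation}
Here $\p^*$ is identified with the annihilator $\kk^\perp\subset\g^*$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{V2}}]\label{VOG}
The following are equivalent:
\begin{enumerate}
\item[(a)] any two points of $M$ have at most one midpoint;
\item[(b)] $\Exp_o:\p\to M$ is a diffeomorphism;
\item[(c)] $M$ is simply connected and no $\ad X$, $X\in\p$, has a nonzero purely
imaginary eigenvalue.
\end{enumerate}
Such a space is called {\bf exponential}. If it is solvable, its transvection
group is an exponential Lie group. Otherwise it contains a Riemannian symmetric
space of noncompact type, of positive dimension, as a symmetric subspace.
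\end{thm}

A {\bf global midpoint map} in the sense of \cite{Bi1} is a smooth right
inverse $f$ of the map $x\mapsto s_xo$. Such an $f$ is open, and its image
$\{x:f(s_xo)=x\}$ is closed. So $f$ is onto and (a) holds. Conversely, (b)
provides such a map. Having a global midpoint map is therefore the same as
being exponential. In that case we put
$$
c(x,y)=\det\big(\cosh(\ad X)|_{\p_x}\big)\qquad(y=\Exp_xX).
$$
By (c) this function never vanishes, so it is positive. It is invariant under
$\Aut(M)$, because $(\ad X)^2|_{\p_x}$ is determined by the curvature.

\begin{lem}\label{INJ}
If $M$ is exponential, then $\g=\p_x\oplus\kk_y$ for all $x,y$. The map $J_x$ is
an injective local diffeomorphism, and its Jacobian at $y$ for the Liouville
measures is $c(x,y)$.
\end{lem}
\Pf For $x=o$ and $y=e^Xo$, the $\p$-component of $e^{-\ad X}|_\p$ is the
invertible map $\cosh(\ad X)$. This gives the direct sum, and (\ref{J}) gives the
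Jacobian. Now let $J_x(p)=J_x(p')$. Move the base point to the midpoint of $p$
and $p'$, so that $p=e^Xo$ and $p'=e^{-X}o$. The form
$\mu(p')-\mu(p)=2\xi\circ\sinh(\ad X)$ vanishes on $\kk$ and on $\p_x$, hence on
$\g$. Since $\sinh(\ad X)/\ad X$ is invertible, $\xi\circ\ad X=0$. Thus $X=0$.
\EPf

{\sl From now until the end of Section \ref{S5}, $M$ is solvable and
exponential.} Then $G$ is an exponential Lie group. Its nilradical $\n$ is the
set of $\ad$-nilpotent elements and contains $\kk+[\g,\g]$. The quotient map
$\g\to\g/\n$ integrates to a homomorphism $\alpha:G\to\g/\n$, which descends to
$M$ and satisfies $\alpha(s_xy)=2\alpha(x)-\alpha(y)$.

For $X\in\p$, the operator $(\ad X)^2$ has the same nonzero eigenvalues on $\p$
and on $\kk$. Hence
\begin{equation}\label{C}
c(x,y)=c\big(\alpha(y)-\alpha(x)\big),\qquad c(t)^2=\prod_\chi\cosh\chi(t),
\end{equation}
where $\chi$ runs over the weights of the adjoint representation, counted with
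multiplicity. The function $t\mapsto c(t)$ is even.

\begin{prop}\label{DIFF}
The map $J_x:M\to T_x^*M$ is a diffeomorphism.
\end{prop}
\Pf It remains to show that $J$ is onto. Take a maximal chain of
$\sigma$-stable ideals of $\g$, and let $\h\subset\h'$ be consecutive terms. We
assume that $\mu|_{\p\cap\h}$ takes all values, and prove the same for
$\mu|_{\p\cap\h'}$.

The module $W=(\h'/\h)^*=W_+\oplus W_-$ has no proper nonzero $\sigma$-stable
submodule. By Engel's theorem $\n$ acts trivially on it. So the elements of $\p$
act by commuting operators which exchange $W_+$ and $W_-$, and each of these
operators is zero or invertible. Two of them have a common complex eigenvector.
On it, some nontrivial real combination has an eigenvalue with zero real part.
This eigenvalue is $0$ by (c), so the combination acts as zero. Consequently
$X\in\p$ acts as $\tau(X)T$, for one linear form $\tau$ and one operator $T$.
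Each $g\in G$ acts as $e^{t_0T}$ for some $t_0$.

Let $\mm\subset\p$ be the symplectic orthogonal of $\p\cap\h$. For $X\in\mm$, the
form $\ad_X^*\xi$ vanishes on $\h$ and defines an element $\nu(X)\in W_-$. The
map $\nu:\mm\to W_-$ is onto since $\omega_o$ is nondegenerate. The form
$\mu(ge^Xo)-\mu(go)$ also vanishes on $\h$, and its component in $W_-$ is
$$
\int_0^1\cosh\big((t_0+t\,\tau(X))T\big)\,\nu(X)\,dt.
$$
It suffices to show that this takes every value in $W_-$ as $X$ runs over $\mm$.

If $\mm$ acts trivially on $W$, the expression is $\cosh(t_0T)\nu(X)$, and
$\cosh(t_0T)$ is invertible. Otherwise $T$ is invertible and $\tau|_\mm\neq0$. The
identity $\ad^*_{[X,Y]}\xi=0$ gives $\tau(X)\nu(Y)=\tau(Y)\nu(X)$ on $\mm$. Hence
$\nu=\tau\cdot w$ and $W_-=\R w$. By (c), $T^2w=b^2w$ with $b>0$. The expression
is then $b^{-1}[\sinh b(t_0+\tau(X))-\sinh bt_0]\,w$, which covers $W_-$.
\EPf

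\begin{ex}{\rm
Write $\mathfrak{sl}_2(\R)=\h_0\oplus\h_1$, with diagonal part $\h_0$ and
off-diagonal part $\h_1$. Consider the Lie algebra
$\bigoplus_{j=1}^{2m}\h_{j\bmod2}\,t^j$, with $t^{2m+1}=0$ and $\sigma(t)=-t$. Let
$\xi$ be the coordinate on $\h_0t^{2m}$. These data define a nilpotent, hence
exponential, symplectic symmetric space of dimension $2m$. The $k$-th derived
algebra contains all terms of degree at least $2^{k+1}-1$. So the derived length
is unbounded as $m$ grows, whereas it is at most $2$ for the elementary spaces of
\cite{Bi1}. Moreover, for $m\ge2$ no group of transvections acts simply
transitively: in a nilpotent Lie algebra, a subalgebra which surjects onto the
abelianization is the whole algebra.}
\end{ex}

\section{The phase function}\label{S2}

Let $G^+=G\rtimes\{1,\sigma\}$. The symmetry at $x=go$ lifts to the involution
$\hat s_x=g\sigma g^{-1}\in G^+$. For $Y\in\p_x$ we have
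$\hat s_{e^Yx}=e^{2Y}\hat s_x$. Let $\beta(e^X\sigma^j)=\xi(X)$ for $X\in\kk$; this
is a homomorphism $K\times\{1,\sigma\}\to\R$. The existence and uniqueness part of
the next lemma is \cite[Theorem 1.4]{V2}.

\begin{lem}\label{FIX}
Every $r\in G\sigma$ has exactly one fixed point $p$ in $M$, and $p$ is an analytic
function of $r$. If $B\supset K$ is a connected $\sigma$-stable subgroup and
$r\in B\sigma$, then $p\in B/K$.
\end{lem}
\Pf Let $k$ be the unique square root of $r^2$ in $G$. By uniqueness it commutes
with $r$. So $rk^{-1}$ is an involution $h\sigma$, with $\sigma(h)=h^{-1}$. Then
$h=e^{2X}$ with $X\in\p$, and $rk^{-1}=\hat s_p$ for $p=e^Xo$. Since $k$ commutes
with $\hat s_p$, we have $\log k\in\kk_p$. Thus $r=k\hat s_p$ fixes $p$. If $r$ fixes
$p'$, then $r=k'\hat s_{p'}$ with $k'\in\exp\kk_{p'}$. This forces $k'^2=r^2$, hence
$k'=k$ and $p'=p$. The construction is analytic, and stays in $B$ when
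$r\in B\sigma$.
\EPf

Given $x,y,z$, let $p$ be the fixed point of $r=\hat s_x\hat s_y\hat s_z$, and put
$p'=s_xp$, $p''=s_yp'$. Then $s_zp''=p$, so $pp'p''$ is the double triangle. We
orient its boundary as $p\to p'\to p''\to p$ and let $S_W(x,y,z)$ be its symplectic
area. This function is invariant under $\Aut(M)$ and under cyclic permutations.

\begin{prop}\label{PHASE}
If $p=go$, then $S_W(x,y,z)=-\beta(g^{-1}rg)$. In particular $S_W$ is analytic.
Moreover
\begin{equation}\label{DS}
d_xS_W=-2J_x(p),\qquad d_yS_W=-2J_y(p'),\qquad d_zS_W=-2J_z(p'').
\end{equation}
The only critical point of $S_W(x,\cdot,\cdot)$ is $(x,x)$, and the quadratic part
there is $(Y,Z)\mapsto2\omega(Y,Z)$.
\end{prop}
\Pf The $1$-form $\xi(g^{-1}dg)$ on $G$ has as differential the pull-back of
$-\omega$. Write $z=e^Zp$ with $Z\in\p_p$. The path $e^{2tZ}g$, $0\le t\le1$, joins
$g$ to $\hat s_zg\sigma$, lifts the geodesic from $p$ to $p''$, and annihilates the
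form. Two more such steps lift the reversed boundary of the triangle to a path
from $g$ to $rg\sigma=gk$, where $g^{-1}rg=k\sigma$. Close this path inside $gK$. The
integral of the form over the loop is $-\beta(k)$, and by Stokes' formula it is
$S_W$.

Move $x$ along $e^{tY}x$, $Y\in\p_x$, so that $r$ becomes $e^{2tY}r$.
Differentiating $k\sigma=g^{-1}rg$ gives
$$
\dot kk^{-1}=2\Ad_g^{-1}Y+(\Ad_{k\sigma}-1)(g^{-1}\dot g).
$$
Since $\xi$ is fixed by $k\sigma$, we get $\frac d{dt}\beta(k)=2\lambda_Y(p)$. With
cyclic invariance this proves (\ref{DS}).

At a critical point in $(y,z)$, Lemma \ref{INJ} gives $p'=y$ and $p''=z$. Then
$p'=p''=p$, so $x=y=z$. In normal coordinates centred at $x$ we have, to first
order, $p'=y-z$, $p''=y+z$ and $J_y(p')=\omega(\cdot,p'-y)$, and likewise for $J_z$.
Inserting this in (\ref{DS}) gives the quadratic part.
\EPf

\section{Quantizing the symmetries}\label{S3}

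\begin{lem}
There is a $\kk$-invariant Lagrangian subspace $\lag\subset\p$ contained in $\n$.
\end{lem}
\Pf Let $V\subset\p$ be the symplectic orthogonal of $\p\cap\n$. Since
$[\kk,\p]\subset\p\cap\n$, we have $[\kk,V]=0$. For $Z\in V$ it follows that
$(\ad Z)^2=0$, so $Z\in\n$. Thus $V$ is isotropic and $\kk$-invariant. Let $\lag$ be
a maximal isotropic $\kk$-invariant subspace containing $V$. By Engel's theorem
applied to $\lag^\perp/\lag$, it is Lagrangian. Finally
$\lag\subset V^\perp=\p\cap\n$.
\EPf

Then $\bb=\kk\oplus\lag\subset\n$ is a $\sigma$-stable polarization at $\xi$. Put
$B=\exp\bb$ and $Q=G/B$. For $q=gB$ write $\bb_q=\Ad_g\bb$. The group $G^+$ acts on
$Q$, the map $\alpha$ descends to $Q$, and $\beta$ extends by the same formula to a
homomorphism $B\rtimes\{1,\sigma\}\to\R$. The orbit $\Ad_B^*\xi$ is open in
$\xi+\bb^\perp$ for dimension reasons, and closed because $B$ acts unipotently. So
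Pukanszky's condition $\Ad^*_B\xi=\xi+\bb^\perp$ holds.

Choose a chain of subalgebras from $\bb$ through $\n$ to $\g$, each an ideal of
codimension one in the next. All are unimodular, since $\ad X$ has trace zero for
$X\in\p$ and for $X\in\n$. The associated coordinates of the second kind give a
smooth section $\gamma:Q\to G$, and identify $Q$ with $\R^n$ in such a way that
Lebesgue measure is $G^+$-invariant. Define
$$
U(g)\psi(q)=e^{\frac i\hbar\vartheta(g,q)}\psi(g^{-1}q),\qquad
\vartheta(g,q)=\beta\big(\gamma(g^{-1}q)^{-1}g^{-1}\gamma(q)\big).
$$
This is the representation of $G^+$ on $L^2(Q)$ induced from $e^{-i\beta/\hbar}$. By
Pukanszky's criterion (see \cite{FL}), its restriction to $G$ is irreducible and
corresponds to the coadjoint orbit $-\hbar^{-1}\mu(M)$. Note that
\begin{equation}\label{THETA}
\vartheta(g,q)=-\beta(h^{-1}gh)\qquad\mbox{if $g$ fixes $q=hB$.}
\end{equation}

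The group $G^+$ acts on real functions on $Q$ by
$(g\cdot\phi)(q)=\vartheta(g,q)+\phi(g^{-1}q)$. Hence it acts on $T^*Q$, by
$g(d\phi_q)=d(g\cdot\phi)_{gq}$. The formula
\begin{equation}\label{KAPPA}
\kappa_X(d\phi_q)=-\tfrac d{dt}\big|_0(e^{tX}\cdot\phi)(q)\qquad(X\in\g)
\end{equation}
defines an equivariant map $\kappa:T^*Q\to\g^*$, with
$\kappa_X(q,\theta)=\kappa_X(q,0)+\theta(X_Q(q))$. It sends the fibre over $eB$
bijectively onto $\xi+\bb^\perp=\mu(B/K)$, and $\mu$ is injective by Lemma \ref{INJ}.
So $\mu^{-1}\circ\kappa:T^*Q\to M$ is an equivariant diffeomorphism over $Q$. The
function $\kappa_X$ is the symbol of $i\hbar\,dU(X)$. Therefore
$\{\kappa_X,\kappa_Y\}=\kappa_{[X,Y]}$, and the diffeomorphism is symplectic. We use
it to write
$$
M=T^*\R^n=\{(q,\theta)\},\qquad\omega=dq\wedge d\theta,\qquad\lambda_X=\kappa_X.
$$

\begin{dfn}
Let $m_x(q)=c(\alpha(q)-\alpha(x))^{1/2}$. For $u\in\D(M)$, the {\bf quantization}
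of $u$ is
$$
\Op_\hbar(u)=(\pi\hbar)^{-n}\int_Mu(x)\,m_x\,U(\hat s_x)\,dx .
$$
\end{dfn}
By Lemma \ref{INJ}, the map $x\mapsto s_xq$ is a submersion $M\to Q$. So
$\Op_\hbar(u)$ has the smooth, properly supported kernel
\begin{equation}\label{KER}
k_u(q,q')=(\pi\hbar)^{-n}\int_Mu(x)\,m_x(q)\,e^{\frac i\hbar\vartheta(\hat s_x,q)}\,
\delta(s_xq-q')\,dx.
\end{equation}
Here and below $\delta(f)$ is the pull-back of the Dirac mass by a submersion $f$.
Since $m_x(s_xq)=m_x(q)$, we have $k_{\bar u}(q,q')=\overline{k_u(q',q)}$. The map
$\Op_\hbar$ intertwines the action of $G$ on functions with conjugation by $U$.

\begin{thm}\label{UNIT}
The map $(2\pi\hbar)^{n/2}\Op_\hbar$ extends to a unitary operator from $L^2(M)$
onto the Hilbert--Schmidt operators on $L^2(Q)$.
\end{thm}
We begin with an exact formula. For $y\in M$ and $\eta\in\p_y^*$ put
$$
\hat u_y(\eta)=\int_{\p_y}u(e^Xy)\,e^{-i\eta(X)}\,dX.
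$$
This is a Schwartz function of $\eta$, uniformly for $y$ in compact sets.

\begin{lem}\label{KEY}
Let $P\subset Q$ be a Borel set and $M_P\subset M$ its preimage. For $u\in\D(M)$,
$$
(2\pi\hbar)^n\int_P\int_Q|k_u(q,q')|^2dq'dq=(\pi\hbar)^{-2n}\int_M\bar u(y)
\int_{J_y(M_P)}\hat u_y(2\eta/\hbar)\,d\eta\,dy .
$$
\end{lem}
\Pf Fix $q$. Inserting (\ref{KER}) for the factor $\bar k_u$ gives
$$
\int_Q|k_u(q,q')|^2dq'=(\pi\hbar)^{-n}\int_M\bar u(y)\,m_y(q)\,I(y)\,dy,\qquad
I(y)=e^{-\frac i\hbar\vartheta(\hat s_y,q)}k_u(q,s_yq).
$$
In the integral for $k_u(q,s_yq)$ put $x=e^Xy$ with $X\in\p_y$, so that
$\hat s_x\hat s_y=e^{2X}$. The Jacobian of this substitution is
$j(X)=\det(\sinh(\ad X)/\ad X)|_{\p_y}$. The cocycle identity for $\vartheta$ and the
invariance of the measure on $Q$ yield
$$
I(y)=(\pi\hbar)^{-n}\int_{\p_y}u(e^Xy)\,j(X)\,m_{e^Xy}(q)\,
e^{\frac i\hbar\vartheta(e^{2X},q)}\,\delta(e^{-2X}q-q)\,dX.
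$$
Since $G$ is exponential, $e^{-2X}q=q$ if and only if $X\in\bb_q$. Such an $X$ lies in
$\n$. So on the support of the measure we have $j(X)=1$ and $m_{e^Xy}(q)=m_y(q)$, and
(\ref{THETA}) gives $\vartheta(e^{2X},q)=-2\lambda_X(q,0)$. The differential of
$X\mapsto e^{-2X}q$ at such a point is $Y\mapsto-2Y_Q(q)$, followed by the
automorphism $(1-e^{-2\ad X})/(2\ad X)$ of $\g/\bb_q=T_qQ$. This automorphism is
unipotent. Hence, as measures on $\p_y$,
$$
\delta(e^{-2X}q-q)=\delta\big(2X_Q(q)\big).
$$
The linear map $X\mapsto X_Q(q)$ from $\p_y$ to $T_qQ$ is onto, so Fourier inversion
gives
$$
I(y)=(\pi\hbar)^{-n}(2\pi\hbar)^{-n}\,m_y(q)\int_{\R^n}
\hat u_y\big(2J_y(q,\theta)/\hbar\big)\,d\theta .
$$
Now integrate over $q\in P$. By (\ref{C}) and Lemma \ref{INJ}, $m_y(q)^2$ is the
Jacobian of $J_y$ at $(q,\theta)$. The substitution $\eta=J_y(q,\theta)$ shows that the
resulting integral converges absolutely, and turns it into the stated one.
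\EPf

For surjectivity we use two theorems of Fujiwara. Let $L$ be an exponential Lie
group and $H$ a connected subgroup, with Lie algebra $\h$. Identify unitary duals
with spaces of coadjoint orbits.
\begin{enumerate}
\item[(F1)] \cite{F1} The spectral measure class of $L^2(L/H)$ is the image of the
Lebesgue class of $\h^\perp$. The multiplicity of an orbit $\mathcal O$ is the number
of $H$-orbits in $\mathcal O\cap\h^\perp$.
\item[(F2)] \cite{F2} Restrict to $H$ the irreducible representation of $L$ attached
to $\mathcal O$. Its spectral measure class is the image of the Liouville class of
$\mathcal O$ under restriction to $\h$. The multiplicity of an orbit
$\mathcal O'\subset\h^*$ is the number of $H$-orbits in the part of $\mathcal O$ lying
over $\mathcal O'$.
\end{enumerate}

\noindent{\em Proof of Theorem \ref{UNIT}}. Take $P=Q$ in Lemma \ref{KEY}. By
Proposition \ref{DIFF}, the inner integral on the right is $(\pi\hbar)^{2n}u(y)$. So
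the map is an isometry.

The Hilbert--Schmidt operators carry the representation $U\otimes\bar U$ of $G$. We
apply (F2) to the diagonal of $G\times G$. The orbit is $M\times M$, and the
restriction map is $(p,p')\mapsto(\mu(p')-\mu(p))/\hbar$. The map
$$
G\times_K\p\to M\times M,\qquad[g,X]\mapsto(ge^Xo,ge^{-X}o)
$$
is an equivariant diffeomorphism. It turns the restriction map into
$[g,X]\mapsto-\frac2\hbar\Ad_g^*J(e^Xo)$. By Proposition \ref{DIFF},
$X\mapsto-\frac2\hbar J(e^Xo)$ is a $K$-equivariant diffeomorphism onto $\kk^\perp$.
Comparing with (F1), we see that $U\otimes\bar U$ and $L^2(M)$ have the same measure
class and multiplicities. They are therefore equivalent.

The multiplicities are at most one, as was shown by Benoist \cite{Be}. Indeed
$G=\exp(\p)K$. If $\eta$ and $\Ad^*_{e^X}\eta$ both lie in $\kk^\perp$, with $X\in\p$,
then $\sinh(\ad_X^*)\eta=0$, so $\ad^*_X\eta=0$ and the two points coincide. Thus the
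commutant of $G$ on $L^2(M)$ is Abelian. Composed with an equivalence, our map is an
isometry in this commutant, and hence is unitary.
\EPf

\section{WKB-Quantization}\label{S4}

Let $\E$ be the space of smooth vectors for $G$ in $L^2(M)$. Since $G$ is transitive,
Sobolev's lemma gives $\D(M)\subset\E\subset C^\infty(M)$.

\begin{thm}\label{MAIN}
Let $M$ be any solvable symplectic symmetric space with a global midpoint map. For
$\hbar>0$ and $u,v\in\D(M)$ set
\begin{equation}\label{PROD}
u\star_\hbar v(x)=\frac1{(\pi\hbar)^{2n}}\int_{M\times M}
\sqrt{c(x,y)c(y,z)c(z,x)}\;e^{\frac i\hbar S_W(x,y,z)}u(y)v(z)\,dy\,dz .
\end{equation}
\begin{enumerate}
\item[(i)] This extends to an associative product on $L^2(M)$, with
$\|u\star_\hbar v\|_2\le(2\pi\hbar)^{-n/2}\|u\|_2\|v\|_2$. With complex conjugation as
involution, $\Op_\hbar$ is a $*$-isomorphism onto the algebra of Hilbert--Schmidt
operators.
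\item[(ii)] The group $\Aut(M)$ acts on $(L^2(M),\star_\hbar)$ by automorphisms.
\item[(iii)] The space $\E$, which does not depend on $\hbar$, is an invariant
$*$-subalgebra. With $\E_0=\D(M)$ and $\E_\hbar=\E$ we obtain a WKB-quantization of
$M$, whose kernel is analytic.
\end{enumerate}
\end{thm}
\Pf Use Theorem \ref{UNIT} to define
$u\star_\hbar v=\Op_\hbar^{-1}(\Op_\hbar(u)\Op_\hbar(v))$ on $L^2(M)$. This product has
the properties listed in (i), and we must show that it is given by (\ref{PROD}). For
$f,u,v\in\D(M)$, unitarity gives
$$
\int_Mf\,(u\star_\hbar v)\,dx=(2\pi\hbar)^n\Tr\big(\Op_\hbar(f)\Op_\hbar(u)\Op_\hbar(v)\big).
$$
The trace is the absolutely convergent integral of $k_f(q,q')k_u(q',q'')k_v(q'',q)$.
With $r=\hat s_x\hat s_y\hat s_z$, formula (\ref{KER}) turns it into
$$
(\pi\hbar)^{-3n}\int f(x)u(y)v(z)\,m_x(q)\,m_y(s_xq)\,m_z(s_ys_xq)\,
e^{\frac i\hbar\vartheta(r,q)}\,\delta(r^{-1}q-q)\,dx\,dy\,dz\,dq .
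$$

We determine the measure in this integral. If $r$ fixes $q=hB$, then
$h^{-1}rh\in B\sigma$. By Lemma \ref{FIX}, the unique fixed point $p=go$ of $r$ in $M$
then lies over $q$. So $r$ has exactly one fixed point in $Q$, namely $q=gB$, and it
depends smoothly on $(x,y,z)$. Write $g^{-1}rg=k\sigma$ with $k\in K$. The
differential of $r$ at $q$ is conjugate to $-\Ad_k$ on $\p/\lag$, and $\Ad_k$ is
unipotent. Thus $q\mapsto r^{-1}q-q$ has Jacobian $\pm2^n$ there. The measure is
therefore $2^{-n}dx\,dy\,dz$, carried by the graph of the fixed point.

On this graph $\vartheta(r,q)=S_W(x,y,z)$, by (\ref{THETA}) and Proposition
\ref{PHASE}. Also $\alpha(q)=\alpha(x)-\alpha(y)+\alpha(z)$, whence
$$
m_x(q)^2=c(y,z),\qquad m_y(s_xq)^2=c(z,x),\qquad m_z(s_ys_xq)^2=c(x,y).
$$
Since $(2\pi\hbar)^n(\pi\hbar)^{-3n}2^{-n}=(\pi\hbar)^{-2n}$, we obtain (\ref{PROD}).

The kernel in (\ref{PROD}) is invariant under $\Aut(M)$, and $\D(M)$ is dense in
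$L^2(M)$. This proves (ii). A continuous equivariant bilinear map sends pairs of
smooth vectors to smooth vectors, so $\E$ is a subalgebra. It is invariant because
$\Aut(M)$ normalizes the transvection group.

Finally we apply stationary phase \cite[Section 7.7]{H}. By Proposition \ref{PHASE}
the quadratic part of the phase is that of Weyl's product, and $c(x,x)=1$. So
$C_0(u,v)=uv$, and $C_1$ is a second order operator on $u\otimes v$ with principal
part $\frac i2\{u,v\}$. In normal coordinates at $x$, its first order part vanishes by
invariance under $s_x$. Its term of order zero is symmetric in $u$ and $v$. This
completes (iii).
\EPf

The amplitude of \cite[Theorem 6.13]{Bi1} extends as well.

\begin{cor}
Replace the square root in (\ref{PROD}) by $c(y,z)$. The resulting formula extends to
a continuous associative product on $L^2(M)$, and assertions (ii) and (iii) remain true.
\end{cor}
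\Pf Let $w(q,q')=c\big(\frac12(\alpha(q)-\alpha(q'))\big)^{1/2}$. As $G$ is
exponential, each weight has the form $\chi=(1+ib)\operatorname{Re}\chi$ with $b\in\R$.
So $|\cosh\chi(t)|$ lies between two positive multiples of
$e^{|\operatorname{Re}\chi(t)|}$. By (\ref{C}), $w$ is bounded below and
$w(q,q'')\le Cw(q,q')w(q',q'')$. Hence the kernels $k$ with $wk\in L^2(Q\times Q)$ form
a $*$-algebra with continuous product. By Theorem \ref{UNIT}, $u\mapsto k_u/w$ is an
equivariant isomorphism of $L^2(M)$ onto this space, and we transport the product.
Since $w(q,s_xq)=m_x(q)$, the preceding proof applies with the weights $m_x,m_y,m_z$
replaced by $m_x^2,1,1$. The amplitude becomes $c(y,z)$.
\EPf

\section{Topological algebras}\label{S5}

We return to the product (\ref{PROD}). Let $\|u\|_\hbar$ be the operator norm of
$\Op_\hbar(u)$, and $\|u\|_0=\sup|u|$. For $\hbar>0$ this is the norm of left
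multiplication by $u$ on $L^2(M)$. It is thus an $\Aut(M)$-invariant $C^*$-norm, and
the completion is the algebra of compact operators. In \cite{Bi1} Dirac's condition is
formal. Here the norm conditions of Rieffel \cite{R} hold on $\D(M)$.

\begin{thm}\label{STRICT}
Let $u,v\in\D(M)$.
\begin{enumerate}
\item[(i)] The kernel (\ref{PROD}) is formally associative, and for every $N$
$$
\Big\|u\star_\hbar v-\sum_{k<N}\hbar^kC_k(u,v)\Big\|_2=O(\hbar^N)\qquad(\hbar\to0).
$$
\item[(ii)] The function $\hbar\mapsto\|u\|_\hbar$ is continuous on $[0,\infty)$.
\item[(iii)] As $\hbar\to0$, both $\|u\star_\hbar v-uv\|_\hbar$ and
$\|\frac1{i\hbar}(u\star_\hbar v-v\star_\hbar u)-\{u,v\}\|_\hbar$ are $O(\hbar)$.
\end{enumerate}
\end{thm}
The proof compares $\Op_\hbar$ with the standard calculus on $\R^n$. The standard
symbol of $\Op_\hbar(u)$ is
$\rho_u(q,\theta)=\int k_u(q,q')e^{i\theta\cdot(q'-q)/\hbar}dq'$.

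\begin{lem}\label{SYMB}
There are differential operators $D_0=1,D_1,D_2,\dots$ on $M$ such that
$\|\rho_u-\sum_{k<N}\hbar^kD_ku\|_2=O(\hbar^N)$ for all $u\in\D(M)$ and all $N$.
\end{lem}
\Pf With $\phi(q')=\theta\cdot q'$ we have
$$
\rho_u(q,\theta)=(\pi\hbar)^{-n}\int_Mu(x)m_x(q)e^{\frac i\hbar\Psi(x)}dx,\qquad
\Psi(x)=(\hat s_x\cdot\phi)(q)-\phi(q).
$$
By (\ref{KAPPA}), $d\Psi_x=-2J_x(p(x))$, where $p(x)=s_x(s_xq,\theta)$ is a point over
$q$. This vanishes exactly when $p(x)=x$, that is, when $x=(q,\theta)$. At this point
$\Psi=0$ and $m_x(q)=1$.

Vary $x$ by $Z=(Z_q,Z_\theta)$. The variation of $p(x)$ is $2Z$ minus a vector with no
$\theta$-component, and it has no $q$-component. So it is $(0,2Z_\theta)$. The Hessian
of $\Psi$ is therefore
$$
-2\omega\big(Y,(-Z_q,Z_\theta)\big)=-2(Y_q\cdot Z_\theta+Y_\theta\cdot Z_q).
$$
It has signature zero, and its determinant has modulus $2^{2n}$. Stationary phase
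gives the expansion, with $D_0=1$, uniformly for $(q,\theta)$ in compact sets.

Let $P$ be a compact neighbourhood of the projection of $\operatorname{supp}u$ to $Q$.
The map $x\mapsto s_xq$ is a submersion. So for $q\in P$ and $|\theta|$ large,
$|d\Psi|$ is bounded below by a multiple of $|\theta|$ on $\operatorname{supp}u$, while
all derivatives of $\Psi$ are $O(|\theta|)$. Integration by parts gives
$\rho_u=O((\hbar/|\theta|)^N)$ there, for every $N$.

By Plancherel's formula, the integral of $|\rho_u|^2$ over $q\notin P$ is the quantity
of Lemma \ref{KEY} for the set $Q\setminus P$. For $y\in\operatorname{supp}u$, the sets
$J_y(M_{Q\setminus P})$ avoid a ball of fixed radius around $0$. As $\hat u_y$ is
uniformly Schwartz, this integral is $O(\hbar^N)$ for every $N$.
\EPf

\noindent{\em Proof of Theorem \ref{STRICT}}. We use three facts about the standard
calculus \cite[Chapters 4 and 13]{Z}. The operator with symbol $f$ has
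Hilbert--Schmidt norm $(2\pi\hbar)^{-n/2}\|f\|_2$. For $f\in\D(\R^{2n})$, its operator
norm tends to $\sup|f|$. For $f,g\in\D(\R^{2n})$, the symbol of the composition has the
expansion
$$
f\#g=\sum_\nu\frac{(-i\hbar)^{|\nu|}}{\nu!}\,\partial_\theta^\nu f\,\partial_q^\nu g
$$
in the Schwartz space, and $\#$ is an associative formal product.

Put $D=\sum\hbar^kD_k$. By Lemma \ref{SYMB}, $\Op_\hbar(u)$ differs from the operator
with symbol $\sum_{k<N}\hbar^kD_ku$ by $O(\hbar^{N-n/2})$ in Hilbert--Schmidt norm, and
hence in operator norm. Taking $N$ large, we get $\|u\|_\hbar\to\|u\|_0$. It also
follows that $u\star_\hbar v$ has the expansion $D^{-1}(Du\#Dv)$ in $L^2(M)$. The
stationary phase expansion of (\ref{PROD}) is locally uniform, so it has the same
coefficients. This proves (i), compatibility with conjugation being inherited from
$\star_\hbar$.

For (iii), take $N$ large in (i). Bound the remainder by
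$\|\cdot\|_\hbar\le(2\pi\hbar)^{-n/2}\|\cdot\|_2$, and note that each
$\|C_k(u,v)\|_\hbar$ stays bounded. Finally, for $\hbar>0$ the kernel $k_u$ is pointwise
continuous in $\hbar$, and so is its $L^2$-norm by Theorem \ref{UNIT}. Hence it is
continuous in $L^2$, which completes (ii).
\EPf

\section{Necessity of the hypotheses}\label{S6}

In this section $M$ is an arbitrary connected symplectic symmetric space.

\begin{thm}\label{CONV}
The space $M$ carries an analytic, formally associative WKB kernel if and only if it is
solvable and has a global midpoint map. The phase of every such kernel is $S_W$.
\end{thm}
Existence follows from Theorems \ref{MAIN} and \ref{STRICT}. For the converse, fix such
a kernel, with phase $S$ and formal product $\star$. We first determine $S$ near the
diagonal. This local part is a version of Weinstein's groupoid argument \cite{W}, with
source and target maps extracted from $\star$ as in \cite{CDF,Ka}. Global analyticity
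then yields the obstructions.

Let $\phi,\psi$ be real functions on a small open set, which depend smoothly on a
parameter $\epsilon$ and vanish for $\epsilon=0$. The function
$S(x,y,z)+\phi(y)+\psi(z)$ has a unique critical point $(y,z)$ near $(x,x)$. Let $F(x)$
be the critical value. For amplitudes $b,b'\in C^\infty[[\hbar,\epsilon]]$ we have
\begin{equation}\label{SP}
(be^{i\phi/\hbar})\star(b'e^{i\psi/\hbar})=\big(\varrho\,b(y)\,b'(z)+O(\hbar)\big)
e^{iF/\hbar},\qquad\varrho=\frac{(2\pi)^{2n}a_0(x,y,z)}{|\det\mathrm{Hess}|^{1/2}}.
\end{equation}
This is an identity in $C^\infty((\hbar))[[\epsilon]]$, and the bracket lies in
$C^\infty[[\hbar,\epsilon]]$. It is obtained by applying stationary phase with parameter
$\epsilon$ to $(*)$, localized near $(x,x)$, and differentiating at $\epsilon=0$. The
signature factor is $1$ because $C_0(u,v)=uv$. We write $\equiv$ for equality of Taylor
series in $\epsilon$. Define the analytic map
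$$
\Theta_x:M\to T_x^*M,\qquad\Theta_x(y)=-d_zS(x,y,z)|_{z=x}.
$$

\begin{lem}\label{SOURCE}
The map $\Theta_x$ is a local diffeomorphism at every point of $M$. Let $\iota$ denote
the inverse of $\Theta_x$ near $x$, for all $x$ at once. For every smooth $f$, at the
point $x$,
\begin{align*}
f\star(be^{i\psi/\hbar})&=\big(f(\iota(d\psi_x))\,b+O(\hbar)\big)e^{i\psi/\hbar},\\
(be^{i\psi/\hbar})\star f&=\big(f(s_x\iota(d\psi_x))\,b+O(\hbar)\big)e^{i\psi/\hbar}.
\end{align*}
\end{lem}
\Pf Like any formal deformation of a unital algebra, $\star$ has a unit $1+O(\hbar)$.
Take it as $b$ in (\ref{SP}), with $\phi=0$. For $b'=1$ we find that
$e^{i(F-\psi)/\hbar}$ contains no negative power of $\hbar$. So $F\equiv\psi$ and
$\varrho\equiv1$. Arbitrary $b'$ then give $z\equiv x$. The critical point equations
become
$$
d_yS(x,y,x)\equiv0,\qquad\Theta_x(y)\equiv d\psi_x .
$$
Here $d\psi_x$ is an arbitrary curve through $0$. Hence $\Theta_x$ is invertible near
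$x$, we have $y\equiv\iota(d\psi_x)$, and $y$ is an arbitrary curve through $x$. By
analyticity, $d_yS(x,y,x)=0$ for all $y$. So the $yy$-block of the Hessian vanishes, and
$\varrho\equiv1$ says that
$$
\big(\Jac\Theta_x(y)\big)^2=(2\pi)^{4n}a_0(x,y,x)^2
$$
to infinite order at $y=x$. Both sides are analytic, so this holds on all of $M$. As
$a_0>0$, the Jacobian never vanishes.

The first formula is now (\ref{SP}) with $\phi=0$ and left factor $f$. Complex
conjugation gives the second one with $\iota(-d\psi_x)$ as argument of $f$. Invariance
of $S$ under $s_x$ gives $\Theta_x\circ s_x=-\Theta_x$, so this argument is
$s_x\iota(d\psi_x)$.
\EPf

\begin{lem}\label{EXPO}
The space $M$ is exponential, and $\Theta_x=2J_x$.
\end{lem}
\Pf Identify a contractible neighbourhood of $x$ with an open subset of the universal
cover $\widetilde M=G/K$, and let $X\in\p_x$. By invariance, $X_M$ is a derivation of
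$\star$. On this neighbourhood it is inner:
$$
i\hbar X_Mu=u\star\Lambda-\Lambda\star u,\qquad\Lambda=\lambda_X+O(\hbar).
$$
Indeed, the leading term of any derivation is a symplectic vector field, hence
Hamiltonian there, and one subtracts the corresponding commutator and iterates. Take
$u=e^{i\psi/\hbar}$. Since $\lambda_X$ is odd under $s_x$, Lemma \ref{SOURCE} gives
$d\psi_x(X)\equiv2\lambda_X(\iota(d\psi_x))$. So $\Theta_x$ and $2J_x$ have the same
Taylor series at $x$. By analyticity, the lift of $\Theta_x$ to $\widetilde M$ is $2J_x$.

Thus $J_x$ is everywhere a local diffeomorphism. By (\ref{J}), $\cosh(\ad X)|_\p$ is
invertible for all $X\in\p$. If some $\ad X$ had an eigenvalue $i\tau$, with $\tau\ne0$
real, then $(\ad X)^2|_\p$ would have the eigenvalue $-\tau^2$, and invertibility would
fail for $\frac\pi{2\tau}X$. So $\widetilde M$ is exponential by Theorem \ref{VOG}. By
Lemma \ref{INJ}, $J_x$ is injective on $\widetilde M$. As it factors through $M$, we have
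$\widetilde M=M$.
\EPf

\noindent{\em Proof of Theorem \ref{CONV}}. Take $u=e^{i\phi/\hbar}$ and
$v=e^{i\psi/\hbar}$. At the critical point $(y,z)$ we have $dF_x=d_xS$,
$d\phi_y=-d_yS$ and $d\psi_z=-d_zS$. Put
$$
p=s_x\iota(d_xS),\qquad p'=\iota(-d_yS),\qquad p''=\iota(-d_zS).
$$
Apply (\ref{SP}) and Lemma \ref{SOURCE} to the associativity relations for the three
triples $(f,u,v)$, $(u,f,v)$ and $(u,v,f)$, with $f$ arbitrary. The leading terms give,
respectively,
$$
s_xp\equiv p',\qquad s_yp'\equiv p'',\qquad p\equiv s_zp''.
$$
Near the diagonal these equations have a unique solution near $x$, analytic in
$(x,y,z)$, by the implicit function theorem. It is the double triangle. By Lemma
\ref{EXPO}, the definitions of $p,p',p''$ now say that $S$ satisfies the equations
(\ref{DS}) along the curve $(y,z)$. Every curve through $(x,x)$ arises from suitable
$\phi,\psi$. So $S$ satisfies (\ref{DS}) near the diagonal. The midpoints $x,y,z$ are
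analytic functions of the vertices $(p,p',p'')\in M^3$. By analytic continuation, $S$
satisfies (\ref{DS}) for {\sl every} triangle.

Suppose that $M$ is not solvable. By Theorem \ref{VOG} it contains a totally geodesic
hyperbolic plane $H$, which we may take through $o$ and normalize to curvature $-1$. Let
$X\in T_oH$ be a unit vector. Consider an equilateral triangle in $H$ with $p=e^{tX}o$ and
$p'=e^{-tX}o$. Then $x=o$, and the other two midpoints lie at distance $d$ from $o$, where
$\sinh(d/2)=\frac12\tanh t$. So $(x,y,z)$ stays in a compact set as $t\to\infty$. By
(\ref{DS}) and (\ref{J}), the form $\xi\circ\sinh(t\ad X)$ stays bounded.

But $X$ is a hyperbolic element of the subalgebra
$T_oH\oplus[T_oH,T_oH]\simeq\mathfrak{sl}_2(\R)$ of $\g$. So $\ad X$ is diagonalizable over
$\R$. Since $\xi\circ\ad X\neq0$, the form $\xi$ is nonzero on some eigenvector with
nonzero eigenvalue. On this vector $\xi\circ\sinh(t\ad X)$ is unbounded, a contradiction.

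Hence $M$ is solvable, and every triple has a double triangle. By Proposition
\ref{PHASE}, $dS=dS_W$. Both functions vanish on the diagonal, so $S=S_W$.
\EPf

\section{Remarks for further developments}\label{S7}

Two questions are not settled here.
\begin{enumerate}
\item Theorem \ref{CONV} concerns analytic kernels. Formal associativity sees only the
jet of the kernel along the diagonal, so some rigidity is needed to draw global
conclusions from it. We do not know whether, for smooth kernels, exact associativity on
$L^2(M)$ can replace analyticity.
\item The algebra $\E$ is stable under all the products $\star_\hbar$, but Theorem
\ref{STRICT} is proved on the smaller Poisson algebra $\D(M)$. One would like a single
Poisson algebra stable under every $\star_\hbar$, as asked in \cite[Section 8]{Bi1}. In
view of \cite{BG}, the pull-back by $J$ of the Schwartz space of $\p^*$ is the natural
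candidate.
\end{enumerate}

\end{document}
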